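# Efficient current status regression with finite or infinite Fisher information

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the current status linear regression model, the Fisher information for the regression parameter is typically infinite if the error density is positive at an end of its support, as for uniform or exponential errors. We determine the local asymptotic minimax bound for every error density of bounded variation, and we construct one estimator that attains it for all of them. It is computed from the maximum likelihood estimator (MLE) of the error distribution and leaves no bandwidth or truncation level to be chosen. The optimal rate ranges from $\sqrt n$ to $\sqrt{n\log n}$, and we give the constant. We show that efficient estimation can be impossible if bounded variation is replaced by boundedness. We also prove the limit theorem for the simple score estimator without truncation, conjectured by Groeneboom and Hendrickx, without assuming continuity of the error density.

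## 1. Introduction

A linear model $Y=\beta_0'X+\varepsilon$ sometimes has to be fitted although no response is ever observed. In the current status model each subject is inspected once, at a time $T$, and the record only shows whether $Y\le T$. The distribution function $F$ of $\varepsilon$ is unknown. The binary choice model of econometrics takes the same form once one coefficient is normalized.

The information bound for $\beta_0$ goes back to Cosslett [3]. Estimators attaining it under smoothness conditions were given by Klein and Spady [7], Li and Zhang [8], Murphy, van der Vaart and Wellner [10] and Cosslett [4]. These results concern finite Fisher information and the rate $\sqrt n$.

Groeneboom and Hendrickx [5] base their estimators on the MLE of $F$ for fixed $\beta$. They keep only the observations at which the MLE lies in $[\epsilon,1-\epsilon]$, for a fixed $\epsilon>0$. Their simple score estimator is asymptotically normal without any smoothing (their Theorem 4.1). With a kernel density estimate and three derivatives of $F$, they reach the variance $I(\epsilon)^{-1}$, where $I(\epsilon)$ is the truncated information (their Theorem 4.2). They conjecture that the first result holds for $\epsilon=0$. They also note that $I(0)$ can be infinite, and they report simulations for uniform errors that point to a rate faster than $\sqrt n$. They leave the theory of this case open.

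We show that the exact information in a sample of size $n$ is $nI(n^{-1/2})$, whether or not $I(0)$ is finite. For every error density of bounded variation, our estimator satisfies
$$\sqrt n\,I(n^{-1/2})^{1/2}(\hat\beta_n-\beta_0)\to_d N(0,\mathrm{Id})$$
(Theorem 4.2), and no estimator does better in the local minimax sense (Theorem 4.3). In the uniform example of [5] this reads $\sqrt{n\log n}\,(\hat\beta_n-\beta_0)\to_dN(0,24)$, so every fixed truncation has relative efficiency zero there. One might hope for an estimator that is efficient whenever the model is locally asymptotically normal. Theorem 4.4 shows that there is none.

Our starting value is the simple score estimator with $\epsilon=0$ (Theorem 4.1). Untruncated versions were studied in the monotone single index model by Balabdaoui, Groeneboom and Hendrickx [2] and Balabdaoui and Groeneboom [1]; see also Liu and Yu [9] for ordered responses. In [1, 2] the link is continuously differentiable on a neighborhood of the range of the index, which excludes the jumps of the density that interest us here.

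The rate $\sqrt{n\log n}$ is familiar from certain parametric location families [15, 6]. The rounding of the starting value is Le Cam's device [13, Section 5.7]. Unattainable information bounds were exhibited in other models by Ritov and Bickel [11].

Section 2 introduces the model and the information, and Section 3 collects properties of the MLE. The results are stated in Section 4 and discussed in Section 5. The longer proofs are in the Appendix.

## 2. The model and its information

We observe $n$ independent copies of $(T,X,\Delta)$, where $\Delta=1\{Y\le T\}$, the covariate $X\in\mathbb R^d$ has law $\mu$, and $\varepsilon$ is independent of $(T,X)$. Put $U_\beta=T-\beta'X$ and $U=U_{\beta_0}$, so that $P(\Delta=1\mid T,X)=F(U)$. Let $\sigma^2=F(1-F)$, $a=\inf\{F>0\}$ and $b=\sup\{F<1\}$. Let $g_\beta$ be the density of $U_\beta$, and let
$$m_\beta(u)=\mathbb E(X\mid U_\beta=u),\qquad s_\beta(u)=g_\beta(u)\,\mathrm{Cov}(X\mid U_\beta=u).$$
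We drop the subscript when $\beta=\beta_0$, and we write $h=\beta-\beta_0$. The empirical measure is $\mathbb P_n$, and TV denotes total variation. The positive constants $c$ and $C$ may change from line to line.

- **(A1)** $\beta_0$ is an interior point of a compact set $\Theta$.
- **(A2)** $(T,X)$ is bounded, $U$ has a conditional density $\gamma(u,x)$ given $X=x$, and $g$ is bounded. For $\beta$ near $\beta_0$, the functions $m_\beta$ have versions of uniformly bounded variation.
- **(A3)** $F$ has a density $f$, and $A=\int fs\,du$ is nonsingular.

For efficiency we add two conditions.

- **(A4)** $\mathrm{TV}(f)<\infty$ and $\int\mathrm{TV}(\gamma(\cdot,x))\,d\mu(x)<\infty$.
- **(A5)** For $\mu$-almost every $x$, $\gamma(\cdot,x)$ is continuous at $a$ and at $b$, if these are finite.

We record some consequences. Let $\mathrm{osc}_r\varphi(u)$ be the oscillation of a function $\varphi$ on $[u-r,u+r]$. Then
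$$\int\mathrm{osc}_r\varphi(u)\,du\le 2r\,\mathrm{TV}(\varphi).\tag{2.1}$$
We have $g_\beta(u)=\int\gamma(u+h'x,x)\,d\mu(x)$. Inserting a factor $x$ or $xx'$ gives $g_\beta m_\beta$ or $g_\beta\mathbb E(XX'\mid U_\beta=\cdot)$. Also $g_\beta|m_\beta-m|\le|g_\beta m_\beta-gm|+C|g_\beta-g|$. So continuity of translation in $L_1$, together with (2.1), gives
$$\int|s_\beta-s|\,du+\mathbb E|m_\beta(U_\beta)-m(U)|=\begin{cases}o(1)&\text{under (A2)},\\ O(|h|)&\text{under (A2) and (A4)}.\end{cases}\tag{2.2}$$
Under (A4) the $g_\beta$ are uniformly bounded and of uniformly bounded variation. With (A5), dominated convergence shows that the three integrals above are continuous in $(u,\beta)$ at $(a,\beta_0)$ and $(b,\beta_0)$. They define $g$, $m$ and $s$ at these points.

The truncated efficient score and its covariance matrix are
$$\tilde\ell_\epsilon=\{m(U)-X\}\frac{f(U)\{\Delta-F(U)\}}{\sigma^2(U)}1\{\epsilon\le F(U)\le1-\epsilon\},\qquad I(\epsilon)=\int_{\epsilon\le F\le1-\epsilon}\frac{f^2s}{\sigma^2}\,du .$$
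We put
$$Z_n(\epsilon)=\sqrt n\,\mathbb P_n\tilde\ell_\epsilon,\qquad I_n=I(n^{-1/2}),\qquad \xi_n=I_n^{-1/2}Z_n(n^{-1/2}),$$
and
$$\Lambda=f(a+)s(a)+f(b-)s(b),$$
where an infinite endpoint contributes zero.

**Lemma 2.1.** *Assume (A1)–(A5).*

1. *If $\sqrt n\,\epsilon_n\to K\ge1$, then $I_n-I(\epsilon_n)\to\Lambda\log K$. Moreover $I_n/\log n\to\Lambda/2$.*
2. *$I_n^{-1}$ is bounded for large $n$. If $t_n$ is bounded, every limit point of $I_n^{-1/2}t_n$ lies in $\ker\Lambda$.*
3. *If $R_n=O_p(1)$ and $z'R_n=o_p(1)$ for each $z\in\ker\Lambda$, then $I_n^{-1/2}R_n=o_p(1)$.*

*Proof.* Part 1 follows from $I(\epsilon)=\int_\epsilon^{1-\epsilon}(fs)(F^{-1}(p))\,dp/\{p(1-p)\}$. As $\epsilon\downarrow0$, the matrices $I(\epsilon)$ increase and their kernels decrease to $\ker A=\{0\}$. So $I_n^{-1}$ is bounded. If $z_n=I_n^{-1/2}t_n\to z$ along a subsequence, then
$$|t_n|^2\ge z_n'\{I_n-I(K/\sqrt n)\}z_n\to z'\Lambda z\log K$$
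for every $K$. Hence $z\in\ker\Lambda$. Part 3 follows from part 2. ∎

## 3. Behavior of the MLE for fixed β

For fixed $\beta$, write $V=U_\beta$. The MLE $\hat F=\hat F_{n,\beta}$ is the isotonic regression of the $\Delta_i$ on the $V_i$. We extend it to a nondecreasing step function from $\mathbb R$ to $[0,1]$; the choice of extension plays no role. It satisfies [12]
$$\mathbb P_n\{\Delta-\hat F(V)\}\varphi(\hat F(V))=0,\qquad \mathbb P_n\{\Delta-\hat F(V)\}\varphi(V)\le0,\tag{3.1}$$
the first for all $\varphi$ and the second for nondecreasing $\varphi$.

Let $\Gamma(u)=\mathbb P_n\{\Delta-\hat F(V)\}1\{V\le u\}$. If $u$ lies in the level set $L=\{\hat F=q\}$, then
$$0\le\Gamma(u)=\mathbb P_n(\Delta-q)1\{V\in L,\,V\le u\}=\mathbb P_n(q-\Delta)1\{V\in L,\,V>u\}.\tag{3.2}$$
If the interval $Q$ is a union of level sets, summation by parts gives
$$\bigl|\mathbb P_n\,m_\beta(V)\{\Delta-\hat F(V)\}1_Q(V)\bigr|\le\mathrm{TV}(m_\beta;Q)\,\sup_Q\Gamma .\tag{3.3}$$

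The simple score function of [5], without truncation, is
$$\psi_n(\beta)=\mathbb P_nX\{\Delta-\hat F_{n,\beta}(U_\beta)\}.$$
Let $\Pi_\beta$ be the $L_2$ projection of $F(U)$ on the cone of nondecreasing functions of $U_\beta$, and let $\psi(\beta)=\mathbb EX(\Delta-\Pi_\beta)$.

**Lemma 3.1.** *Assume (A1)–(A3). Almost surely, for all sequences $\beta_n\to\beta$ in $\Theta$, we have $\hat F_{n,\beta_n}(U_{\beta_n})\to\Pi_\beta$ in $L_2(P)$ and $\psi_n(\beta_n)\to\psi(\beta)$. Moreover $(\beta-\beta_0)'\psi(\beta)>0$ for $\beta\ne\beta_0$.*

The proof is in Section 6.1. The next lemma locates the quantiles of the MLE.

**Lemma 3.2.** *Let $F_\beta(u)=P(\Delta=1\mid V=u)$, $0<\eta\le p\le1/2$ and $N>0$. If $F_\beta\ge p+\eta$ on $[t,\infty)$, then*
$$P\bigl(\#\{i:V_i\ge t,\ \hat F(V_i)<p\}\ge N\bigr)\le 2p/(N\eta^2).$$
*If $F_\beta\le p-\eta$ on $(-\infty,t]$, the same bound holds for $\#\{i:V_i\le t,\ \hat F(V_i)\ge p\}$.*

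*Proof.* Condition on the $V_i$. The observations counted in the first assertion are the first $l$ from $t$ onwards, for some $l$, and they end where a level set ends. Since $\Gamma\ge0$, their residuals have a nonpositive sum. So the mean of their $\Delta_i$ is below $p$.

Couple the $\Delta_i$ with smaller i.i.d. Bernoulli$(p+\eta)$ variables. Their running means form a reversed martingale. By Kolmogorov's inequality, the probability that a mean of $l\ge N$ terms falls below $p$ is at most $(p+\eta)/(N\eta^2)$. The second assertion is proved in the same way. ∎

## 4. Estimation of the regression parameter

### 4.1. The simple estimate without truncation

As in [5], a *zero-crossing* of $\psi_n$ is a point in every neighborhood of which each component of $\psi_n$ takes both a nonnegative and a nonpositive value. Let $\check\beta_n\in\Theta$ be such a point.

**Theorem 4.1.** *Assume (A1)–(A3).*

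1. [Existence] *A zero-crossing exists with probability tending to one.*
2. [Rate] $\check\beta_n-\beta_0=O_p(n^{-1/2})$.
3. [Asymptotic normality] *If $F$ is strictly increasing on $(a,b)$, then $\sqrt n(\check\beta_n-\beta_0)\to_dN(0,A^{-1}BA^{-1})$, where $B=\int\sigma^2s\,du$.*

This is the conclusion of Theorem 4.1 of [5] for $\epsilon=0$. The proof in [5] uses a bounded derivative of $m_\beta$, which (A2) weakens. We do not assume that $F_\beta$ is monotone for $\beta\neq\beta_0$.

### 4.2. An efficient estimate based on the quantiles of the MLE

Round $\check\beta_n$ to the lattice $n^{-1/2}\mathbb Z^d$ and call the result $\tilde\beta_n$. Put $V=U_{\tilde\beta_n}$ and $\hat F=\hat F_{n,\tilde\beta_n}$. Define
$$J=\lceil n^{1/10}\rceil,\qquad p_j=\tfrac12(j/J)^5,\qquad \delta_j=p_{j+1}-p_j,\qquad \sigma_j^2=p_j(1-p_j).$$
For $2\le j<J$ there are two *cells* of index $j$: the lower cell $\{p_j\le\hat F<p_{j+1}\}$ and the upper cell $\{p_j\le1-\hat F<p_{j+1}\}$. For a cell $Q$ of index $j$ and length $|Q|$, let $\bar X_Q$ be the mean of the $X_i$ with $V_i\in Q$, and put
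$$\hat f_Q=\min\{\delta_j/|Q|,\ \log j\},$$
$$S_Q=\frac{\hat f_Q}{\sigma_j^2}\,\mathbb P_nX\{\Delta-\hat F(V)\}1_Q(V),\qquad \hat I_Q=\frac{\hat f_Q^2}{\sigma_j^2}\,\mathbb P_n(X-\bar X_Q)(X-\bar X_Q)'1_Q(V).$$
All three quantities are set to zero if $Q$ contains no observation. Our estimate is
$$\hat\beta_n=\tilde\beta_n-\hat I^{-1}S,\qquad S=\sum_QS_Q,\qquad \hat I=\sum_Q\hat I_Q,$$
with $\hat\beta_n=\tilde\beta_n$ if $\hat I$ is singular.

**Theorem 4.2.** *Assume (A1)–(A5).*

1. [Representation] $\sqrt n\,I_n^{1/2}(\hat\beta_n-\beta_0)=\xi_n+o_p(1)$.
2. [Asymptotic normality] $\xi_n\to_dN(0,\mathrm{Id})$.
3. [Estimated information] $I_n^{-1/2}\hat II_n^{-1/2}\to_p\mathrm{Id}$.

*In particular,*
$$\sqrt n(\hat\beta_n-\beta_0)\to_dN(0,I(0)^{-1})\quad\text{if }I(0)\text{ is finite},$$
$$\sqrt{n\log n}\,(\hat\beta_n-\beta_0)\to_dN(0,2\Lambda^{-1})\quad\text{if }\Lambda\text{ is nonsingular}.$$

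In all cases $n(\hat\beta_n-\beta_0)'\hat I(\hat\beta_n-\beta_0)\to_d\chi^2_d$, so confidence ellipsoids require no knowledge of the rate.

**Remark 4.1.** In the example of [5, Remark 2.1], $T$, $X$ and $\varepsilon$ are independent and uniform on $[0,1]$, and $\beta_0=1/2$. The functions $m_\beta$ are monotone and (A1)–(A5) hold. Since $s(0)=1/12$ and $s(1)=0$, the limit variance is $2/\Lambda=24$.

**Remark 4.2.** Intermediate rates occur. Suppose that $f(a+u)\sim1/\log(1/u)$, that $s(a)$ is nonsingular, and that the upper tail carries finite information. Then $I_n\sim s(a)\log\log n$. The theorem also allows different rates in different directions.

#### 4.2.1. Road map of the proof

Rounding lets us treat $\tilde\beta_n$ as deterministic. We split $X$ into $m_\beta(V)$ and $X-m_\beta(V)$. The weights and residuals depend only on the pairs $(V_i,\Delta_i)$, so the second part can be handled by conditioning on these pairs. The first part is controlled cell by cell through (3.3).

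The grid makes the errors summable over $j$, so the cells with $j\ge k$ cause a total error that vanishes as $k\to\infty$. A cell of fixed index lies at a level of order $n^{-1/2}$, where $F$ need not be estimable with small relative error. Its contribution is bounded, and it vanishes in the directions of $\ker\Lambda$. By Lemma 2.1 that is enough.

### 4.3. The lower bound

**Theorem 4.3.** *Assume (A1)–(A5), and put $\beta_{n,t}=\beta_0+(nI_n)^{-1/2}t$ for $t\in\mathbb R^d$. There are distribution functions $F_{n,t}$ with densities of bounded variation, with $F_{n,0}=F$ and $\|F_{n,t}-F\|_\infty=O(n^{-1/2})$, such that the laws $P_{n,t}$ of the sample under $(\beta_{n,t},F_{n,t})$ satisfy*
$$\log\frac{dP_{n,t}}{dP_{n,0}}=t'\xi_n-\tfrac12|t|^2+o_p(1).\tag{4.1}$$
*Consequently, for every estimator sequence $\beta_n^*$ and every bounded continuous bowl-shaped loss $L$,*
$$\sup_{H\subset\mathbb R^d\ \mathrm{finite}}\ \liminf_{n\to\infty}\ \max_{t\in H}\ \mathbb E_{n,t}L\bigl(\sqrt n\,I_n^{1/2}(\beta_n^*-\beta_{n,t})\bigr)\ge\mathbb EL(N(0,\mathrm{Id})).$$
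*Equality holds for $\hat\beta_n$.*

### 4.4. Bounded variation cannot be replaced by boundedness

Conditions (A4) and (A5) require no derivatives. Unlike the smoothness conditions of [5], however, they restrict the behavior at the ends of the support. Some such restriction is necessary.

**Theorem 4.4.** *Let $X=\pm1$ with equal probabilities, let $T$ be independent of $X$ and uniform on $[-1/2,1/2]$, and let $\beta_0=0$. There are a number $v>0$ and distribution functions $F_\theta$ on $[0,1]$, whose densities are infinitely differentiable on $(0,1)$ and lie between $1/2$ and $3/2$, with the following properties.*

1. *For each $\theta$, the family $(t/\sqrt{n\log n},F_\theta)$, $t\in\mathbb R$, is locally asymptotically normal with information $v$.*
2. *No estimator sequence $\beta_n^*$ satisfies $\sqrt{n\log n}\,\beta_n^*-t\to_dN(0,1/v)$ under these parameters for all $\theta$ and $t$.*

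Here $m=0$, so the score for $\beta$ is orthogonal to all functions of $(U,\Delta)$, and the least favorable family of Theorem 4.3 keeps $F$ fixed. Thus $1/v$ is the bound that corresponds to the one attained in Theorem 4.2.

## 5. Discussion

For densities of bounded variation, the efficient precision is obtained by evaluating the truncated information of [5] at $\epsilon=n^{-1/2}$. When $\Lambda$ is nonsingular, it depends to first order only on the two ends of the support, which a fixed truncation removes.

The grid $p_j$ is a form of smoothing, although it is the same for all $F$ and all designs. Its exponent and the cap $\log j$ were chosen for the proof. We make no claim about small samples, where logarithmic gains may appear slowly. Unbounded error densities are covered by Theorem 4.1 but not by Theorems 4.2 and 4.3, and we have not treated unbounded covariates.

## 6. Appendix

### 6.1. Proof of Lemma 3.1

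Fix an outcome for which $\mathbb P_n\to P$ weakly. By Helly's theorem, along a subsequence $\hat F_{n,\beta_n}$ converges to a nondecreasing function $H$ at its continuity points. Since $U_\beta$ has a density, the extended continuous mapping theorem [14, Theorem 1.11.1] lets us pass to the limit in $\psi_n(\beta_n)$ and in (3.1). Thus $W=H(U_\beta)$ satisfies
$$\mathbb E\{F(U)-W\}\varphi(W)=0,\qquad\mathbb E\{F(U)-W\}\varphi(U_\beta)\le0$$
for continuous $\varphi$, nondecreasing in the second relation. These relations identify $W$ as $\Pi_\beta$, which proves the convergence statements.

They also give $W=\mathbb E(F(U)\mid W)$ and
$$h'\psi(\beta)=\mathbb E(U-U_\beta)\{F(U)-W\}\ge\mathbb E\,\mathrm{Cov}(U,F(U)\mid W)\ge0 .$$
The last step uses the monotonicity of $F$, as do the covariance inequalities in [5, 8]. If $h'\psi(\beta)=0$, then $F(U)=H(U_\beta)$ almost surely.

Suppose that this happens for some $h\neq0$. Since $h'Ah>0$, there are rational numbers $r$ and $c>0$ such that the three functions
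$$f(u),\qquad\int_{h'x\ge r+c}\gamma(u,x)\,d\mu(x),\qquad\int_{h'x\le r}\gamma(u,x)\,d\mu(x)$$
are positive on a common set of positive measure. Let $u$ be a density point of this set with $F'(u)>0$. With positive probability, two independent observations satisfy $h'(X_1-X_2)\ge c$ and $u-c/2<U_2<u<U_1<u+c/2$. Then $F(U_1)>F(U_2)$ but $U_{\beta,1}<U_{\beta,2}$, a contradiction. ∎

### 6.2. Proof of Theorem 4.1

*Existence and consistency.* By Lemma 3.1, $\psi$ is continuous, its only zero is $\beta_0$, and $\psi_n\to\psi$ uniformly on $\Theta$ almost surely. So zero-crossings are consistent.

For existence we use the mollification argument of [5]. For large $n$, all sufficiently fine mollifications of $\psi_n$ point outwards on a fixed small sphere around $\beta_0$. By Brouwer's theorem they have zeros inside it. A limit point of these zeros is a zero-crossing.

*Expansion.* The following statements are uniform in $|h|\le r_n$, for any $r_n\to0$. Since $g$ is bounded and translation is continuous in $L_1$,
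$$\mathbb E|F(U)-F(V)-h'Xf(U)|=o(|h|).\tag{6.1}$$
Consider the functions $\varphi(U_\beta)$, where $\varphi$ is uniformly bounded and of uniformly bounded variation. They lie in a multiple of the closed symmetric convex hull of the indicators of half-spaces. So they form a Donsker class, as do their products with each other and with fixed bounded functions [14, Section 2.10].

We have $\mathbb E(X-m_\beta(V)\mid V)=0$. Asymptotic equicontinuity, Lemma 3.1 and (2.2) therefore give
$$\begin{aligned}\mathbb P_n\{X-m_\beta(V)\}\{\Delta-\hat F(V)\}={}&\mathbb P_n\{X-m(U)\}\{\Delta-F(U)\}\\&+\mathbb E\{X-m_\beta(V)\}\{F(U)-F(V)\}+o_p(n^{-1/2}).\end{aligned}$$
The expectation equals $Ah+o(|h|)$ by (6.1) and (2.2).

By (3.3), the rest of $\psi_n(\beta)$ is at most $C\sup\Gamma$ in norm. Use the first formula in (3.2) if $q\ge F(u)$, and the second otherwise. This gives
$$\sup\Gamma\le\sup_Q\bigl|\mathbb P_n\{\Delta-F(V)\}1_Q(V)\bigr|,\tag{6.2}$$
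where $Q$ runs over the intervals on which $\hat F$ is constant.

Let $R\ge0$ be integrable, with $\mathbb ER1\{F(U)=q\}=0$ for all $q$. For every $\eta>0$,
$$\sup_Q\mathbb ER1_Q(V)\le\sup_q\mathbb ER1\{|F(U)-q|\le\eta\}+\mathbb ER1\{|\hat F(V)-F(U)|>\eta\}.$$
So the left side tends to zero by Lemma 3.1.

The choice $R=f(U)$ is always allowed. With (6.1), it shows that the mean in (6.2) is $o_p(|h|)$. The centered part is $O_p(n^{-1/2})$ by the Donsker property. If $F$ is strictly increasing on $(a,b)$, we may also take $R=\sigma^2(U)$. The second moments in (6.2) then tend to zero, and the centered part is $o_p(n^{-1/2})$. Hence
$$\psi_n(\beta)=\mathbb P_n\{X-m(U)\}\{\Delta-F(U)\}+Ah+o_p(|h|)+O_p(n^{-1/2}),$$
where the last term is $o_p(n^{-1/2})$ in the strictly increasing case.

At a zero-crossing, each component of the sum of the first two terms is bounded by the remainder. Since $A$ is nonsingular, parts 2 and 3 follow. ∎

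### 6.3. Proof of Theorem 4.2

By Theorem 4.1, with probability arbitrarily close to one, $\tilde\beta_n$ is one of a bounded number of lattice points. So it suffices to prove the theorem with $\tilde\beta_n$ replaced by a deterministic $\beta=\beta_0+h$, where $h=O(n^{-1/2})$.

We treat the lower cells. The map $(T,X,\Delta)\mapsto(-T,-X,1-\Delta)$ transfers the arguments to the upper cells. Write $\hat Q_j,\hat f_j,S_j,\hat I_j$ for the lower cell of index $j$ and its quantities, and $n_j$ for its number of observations. Note that
$$p_j\asymp j^5/\sqrt n,\qquad\delta_j\asymp p_j/j.$$

Choose $\rho\asymp n^{-1/2}$ with $|U-V|\le\rho$, and put $\kappa(u)=F(u+\rho)-F(u-\rho)\le Cn^{-1/2}$. Then $F(u-\rho)\le F_\beta(u)\le F(u+\rho)$. Let
$$\tilde X=X-m_\beta(V),\qquad\nu=\sqrt n\,|\mathbb E(\tilde X\mid V,\Delta)|.$$
Since $\mathbb E(\tilde X\mid V)=0$ and $|\mathbb E(\tilde X\Delta\mid V)|\le C\kappa(V)$,
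$$\nu\le C\sqrt n\,\kappa(V)\Bigl\{\frac{\Delta}{F_\beta(V)}+\frac{1-\Delta}{1-F_\beta(V)}\Bigr\},\qquad\mathbb E(\nu\mid V)\le C\sqrt n\,\kappa(V)\le C.\tag{6.3}$$

Given $\mathcal G=\sigma(V_i,\Delta_i:i\le n)$, the $X_i$ are independent. So for $\mathcal G$-measurable weights $\omega$,
$$\bigl|\mathbb E(\sqrt n\,\mathbb P_n\omega\tilde X\mid\mathcal G)\bigr|\le\mathbb P_n|\omega|\nu,\qquad\bigl\|\mathrm{Cov}(\sqrt n\,\mathbb P_n\omega\tilde X\mid\mathcal G)\bigr\|\le C\,\mathbb P_n\omega^2.\tag{6.4}$$
With $\hat\omega_j=\hat f_j\sigma_j^{-2}\{\Delta-\hat F(V)\}1_{\hat Q_j}(V)$, which is $\mathcal G$-measurable, we have
$$S_j=\mathbb P_n\hat\omega_j\tilde X+\mathbb P_n\hat\omega_jm_\beta(V).\tag{6.5}$$

Finally, apply Bernstein's inequality to the intervals between the quantiles of $V$ of orders $i/n$. With probability tending to one, for all intervals $Q$ and all monomials $\varphi$ of degree at most two,
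$$|(\mathbb P_n-P)\varphi(X)1_Q(V)|\le C\sqrt{P(V\in Q)\log n/n}+C\log n/n.\tag{6.6}$$

In Steps 1–4, $k=k_n<J$ is any sequence tending to infinity, and $\epsilon=p_k$. Thus $|h|/\epsilon\to0$.

**Step 1: the score with known $F$.** Let $w=(f/\sigma^2)1\{\epsilon\le F\le1-\epsilon\}$ and $\chi=w(V)\tilde X\{\Delta-F(V)\}$. We claim that
$$\int wfs_\beta\,du=I(\epsilon)+o(1),\qquad\sqrt n\,\mathbb P_n\chi=-Z_n(\epsilon)+I(\epsilon)\sqrt n\,h+o_p(1).\tag{6.7}$$
Both $\sup w$ and $\mathrm{TV}(w)$ are $O(1/\epsilon)$. So the first claim follows from (2.2).

Next, $|F(u+h'x)-F(u)-h'xf(u)|\le\rho\,\mathrm{osc}_\rho f(u)$. By (2.1),
$$\mathbb E\chi=\Bigl(\int wfs_\beta\,du\Bigr)h+O(\rho^2/\epsilon)=I(\epsilon)h+o(n^{-1/2}).$$
Since $\sigma^2(U)\{w(U)+w(V)\}\le C$, (2.1) and (2.2) give
$$\mathbb E|\chi+\tilde\ell_\epsilon|^2\le C\,\mathbb E\bigl|w(V)\tilde X-w(U)\{X-m(U)\}\bigr|+C\rho^2/\epsilon^2\le C\rho/\epsilon\to0.$$
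This proves (6.7).

**Step 2: the position of the cells.** Put $\eta_j=p_j/j^2$ and $N_j=np_j/j^4$. For $j\ge k$ we have $|F_\beta-F|\le\eta_j/2$ and $p_j/(N_j\eta_j^2)\le C/j^2$. By Lemma 3.2, there is an event $\Omega_n$ of probability tending to one on which (6.6) holds and, for all $k\le j\le J$,
$$\begin{aligned}\#\{i:F(V_i)\ge p_j+\eta_j,\ \hat F(V_i)<p_j\}&<N_j,\\ \#\{i:F(V_i)\le p_j-\eta_j,\ \hat F(V_i)\ge p_j\}&<N_j.\end{aligned}\tag{6.8}$$
We work on $\Omega_n$ until the end of Step 4. Define the deterministic sets
$$Q_j=\{p_j\le F<p_{j+1}\},\qquad R_j=\bigcup_{l=j,j+1}\{|F-p_l|\le2\eta_l\},$$
$$D_j^\circ=Q_j\cup R_j,\qquad D_j=\{p_{j-1}\le F\le p_{j+2}\}.$$
The interval $D_j$ contains the $\rho$-neighborhood of $D_j^\circ$.

Let $\bar f_j$ and $\bar g_j$ be the suprema of $f$ and $g_\beta$ on $D_j$. Let $o_j$ be $1/j$ plus the sum of the oscillations of $f$, $g_\beta$ and $m_\beta$ on $D_j$, and put $r_j=o_j(\log j)^2/j$. The $D_j$ have bounded overlap, so
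$$\sum_{j\ge k}r_j\le C(\log k)^2/k\to0.\tag{6.9}$$

Let $\mathcal N_j$ consist of the $\lceil N_{j+1}\rceil$ observations nearest to $D_j^\circ$ on each side. This set depends only on the $V_i$. By (6.8), it contains all observations in $\hat Q_j\setminus D_j^\circ$. So (6.6) gives $n_j/n\le2\bar g_j|\hat Q_j|+Cp_j/j^4$, and hence
$$\frac{\hat f_jn_j}{np_j}\le C\Bigl(\frac{\bar g_j}{j}+\frac{\log j}{j^4}\Bigr).\tag{6.10}$$

Suppose that $g_\beta\ge1/j$ on $D_j$. For $l=j,j+1$, each of the two intervals on which $\eta_l\le|F-p_l|\le2\eta_l$ has length at least $c\eta_j$. It therefore contains at least $cnp_j/j^3>N_l$ observations. By (6.8) and monotonicity, the symmetric difference of $\hat Q_j$ and $Q_j$ lies in $R_j$. So $\int_{\hat Q_j}f=\delta_j\{1+O(1/j)\}$, the cap $\log j$ is inactive, and
$$\hat f_j\le2\bar f_j,\qquad|\hat f_j-f|\le\mathrm{osc}(f;D_j)+C\bar f_j/j\quad\text{on }D_j.\tag{6.11}$$

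Call $j$ *regular* if $g_\beta\ge1/j$ and $f\ge\bar f_j/2$ on $D_j$. For regular $j$,
$$|D_j|\asymp\delta_j/\bar f_j,\qquad|R_j|\le C|D_j|/j.\tag{6.12}$$
If $j$ is not regular, then either $\bar g_j\le o_j$, or (6.11) holds and $\bar f_j\le2o_j$. In both cases $\bar g_j(\hat f_j+\bar f_j)\le Co_j\log j$. With (6.10), this gives
$$\bar f_j\bar g_j/j\le Cr_j,\qquad(\hat f_j+\bar f_j)\frac{\hat f_jn_j}{np_j}\le Cr_j\qquad(j\text{ not regular}).\tag{6.13}$$

**Step 3: the weights and the information.** Let $\omega_j=w(V)\{\Delta-F(V)\}1_{Q_j}(V)$. We show that
$$\sum_{j\ge k}\mathbb P_n\bigl\{(\hat\omega_j-\omega_j)^2+|\hat\omega_j-\omega_j|\nu\bigr\}=o_p(1).\tag{6.14}$$
Put $Y_j=1+\Delta/p_j$. For $V\in D_j^\circ$ we have $\mathbb E(Y_j^2\mid V)\le C/p_j$, and (6.3) gives $\nu\le C\bar f_jY_j$.

Let $j$ be regular. On $\hat Q_j\cap Q_j$ we have $|\hat F-F|\le\delta_j$. So (6.11) gives
$$|\hat\omega_j-\omega_j|\le CY_j\bigl\{\min(o_j,\bar f_j)1_{D_j^\circ}(V)+\bar f_j1_{R_j}(V)\bigr\}.$$
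By (6.12), the $j$th term of (6.14) is bounded by a random variable whose mean is at most
$$C\bar f_jp_j^{-1}\bigl(o_j|D_j|+\bar f_j|R_j|\bigr)\le Cr_j.$$

Let $j$ be not regular. We bound $\omega_j$ and $\hat\omega_j$ separately. First, by (6.13),
$$\mathbb E(\omega_j^2+|\omega_j|\nu)\le C\bar f_j\bar g_jp_j^{-1}\int_{Q_j}f\le Cr_j.$$
Next, $|\hat\omega_j|\le C\hat f_jY_j1_{\hat Q_j}(V)$. By (3.1), the mean of the $\Delta_i$ in $\hat Q_j$ is at most $p_{j+1}$, so
$$\mathbb P_nY_j^21_{\hat Q_j}(V)\le Cn_j/(np_j).\tag{6.15}$$
Thus (6.13) gives $\mathbb P_n\hat\omega_j^2+\mathbb P_n|\hat\omega_j|\nu1_{D_j^\circ}(V)\le Cr_j$. The rest of $\mathbb P_n|\hat\omega_j|\nu$ is at most $C(np_j)^{-1}\log j\sum_{i\in\mathcal N_j}\nu_i$. By (6.3), this has mean at most $Cj^{-4}\log j\le Cr_j$.

Now (6.14) follows from (6.9) and Markov's inequality. At each observation, at most two of the differences $\hat\omega_j-\omega_j$ are nonzero. So (6.4) yields
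$$\sqrt n\sum_{j\ge k}\mathbb P_n(\hat\omega_j-\omega_j)\tilde X=o_p(1).\tag{6.16}$$

We also have
$$\hat I_j=\int_{Q_j}wfs_\beta\,du+O(r_j).\tag{6.17}$$
If $j$ is not regular, both matrices are $O(r_j)$ by (6.13). If $j$ is regular, the right side of (6.6) is $O(|D_j|/j)$ for $Q=\hat Q_j$, because $n|D_j|\ge c\sqrt n\,j^4$. Centering $X$ at a value of $m_\beta$ on $D_j$ and using (6.12), we get
$$\mathbb P_n(X-\bar X_{\hat Q_j})(X-\bar X_{\hat Q_j})'1_{\hat Q_j}(V)=\int_{Q_j}s_\beta\,du+O(o_j|D_j|).$$
On $Q_j$, (6.11) gives $\hat f_j^2/\sigma_j^2=wf+O(\bar f_jo_j/p_j)$. Together with (6.12), these relations prove (6.17).

**Step 4: the term containing $m_\beta$.** We first derive two bounds that hold for every $j\ge2$. Let $F(t_j)=(p_j+p_{j+1})/2$, and let $n_j'$ be the number of observations between $t_j$ and $\hat Q_j$. Put
$$\bar p=p_{j+1}+\sup\kappa\le Cp_j,\qquad\pi_i=\min\{F_\beta(V_i),\bar p\}.$$
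Given the $V_i$, random thinning produces independent Bernoulli$(\pi_i)$ variables $\Delta_i^*\le\Delta_i$, with equality when $F_\beta(V_i)\le\bar p$. Let $W_j(l)$ be the sum of $\Delta_i^*-\pi_i$ over the $|l|$ observations next to $t_j$, on the right if $l>0$ and on the left if $l<0$.

Let $u\in\hat Q_j$ and $q=\hat F(u)$. If $F(u)\le q$, the terms in the first formula of (3.2) satisfy $\Delta_i-q\le\Delta_i^*-\pi_i+\kappa(V_i)$. If $F(u)>q$, those in the second satisfy $q-\Delta_i\le\pi_i-\Delta_i^*+\kappa(V_i)$. Therefore
$$n\sup_{\hat Q_j}\Gamma\le2\max_{|l|\le n_j+n_j'}|W_j(l)|+\sum_{V_i\in\hat Q_j}\kappa(V_i).\tag{6.18}$$

Let $0<\alpha\le p_j$ and $\lambda=\alpha/\bar p\le1$. Given the $V_i$, the mean of $\exp\{\pm\lambda(\Delta_i^*-\pi_i)\}$ is at most $e^{\lambda^2\pi_i}\le e^{\lambda\alpha}$. The maximal inequality for supermartingales gives, for $y>0$,
$$P\bigl(|W_j(l)|>\alpha|l|+y\text{ for some }l\bigr)\le4\exp(-c\alpha y/p_j).\tag{6.19}$$

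For $j\ge k$ take $\alpha=\sqrt{j/n}$ and $y=\sqrt n\,p_jj^{-1/4}$. The probabilities in (6.19) are at most $4\exp(-cj^{1/4})$, so their sum tends to zero. By (6.8), $n_j'\le N_{j+1}$. With (6.10) and (6.18) we get, with probability tending to one, for all $j\ge k$,
$$\sqrt n\,\frac{\hat f_j}{\sigma_j^2}\sup_{\hat Q_j}\Gamma\le C\sqrt j\,\frac{\hat f_j(n_j+N_{j+1})}{np_j}+Cj^{-1/4}\log j\le Cj^{-1/4}\log j.$$
The cells are disjoint and $\mathrm{TV}(m_\beta)\le C$. So (3.3) gives $\sqrt n\sum_{j\ge k}\mathbb P_n\hat\omega_jm_\beta(V)=o_p(1)$.

Combine this with (6.5), (6.7), (6.16) and (6.17). Summing over the lower and upper cells of index at least $k$, we obtain
$$\sqrt n\sum S_Q=-Z_n(p_k)+I(p_k)\sqrt n\,h+o_p(1),\qquad\sum\hat I_Q=I(p_k)+o_p(1).\tag{6.20}$$

**Step 5: a cell of fixed index.** Fix $j\ge2$, so that $p_j\asymp n^{-1/2}$. We show that
$$I_n^{-1/2}\sqrt n\,S_j=o_p(1),\qquad I_n^{-1/2}\hat I_j=o_p(1).\tag{6.21}$$
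Let $F(t')=p_j+\delta_j/3$ and $F(t'')=p_j+2\delta_j/3$. A given interval of length $\rho$ contains $O_p(\sqrt n)$ observations. So Lemma 3.2, with $N$ a large multiple of $\sqrt n$, gives the following two facts.

- (a) Only $O_p(\sqrt n)$ observations to the right of $t'$ have $\hat F<p_j$, and only $O_p(\sqrt n)$ to the left of $t''$ have $\hat F\ge p_{j+1}$. In particular $n_j'=O_p(\sqrt n)$.
- (b) The observations in $\hat Q_j$ are among those with $F(V_i)\le2p_{j+1}$ and the next $O_p(\sqrt n)$ observations.

The observations in $\hat Q_j$ also satisfy $V_i\ge a-\rho$, because $\Delta_i=0$ further to the left.

*Case 1: $a$ is finite and $f(a+)g(a)>0$.* By (b), the observations in $\hat Q_j$ lie within $M/\sqrt n$ of $a$, with probability close to one if $M$ is large. The residuals sum to zero on the cell. So on this event, for a unit vector $z$,
$$|\sqrt n\,z'S_j|+z'\hat I_jz\le C\sum_{|V_i-a|\le M/\sqrt n}|z'\{X_i-m(a)\}|\,(\Delta_i+n^{-1/2}).$$
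The upper limit of the mean of the right side is at most
$$C_M\int|z'\{x-m(a)\}|\,\gamma(a,x)\,d\mu(x).$$
This is finite, and it is zero for $z\in\ker\Lambda$. Since $\hat I_j$ is positive semidefinite, Lemma 2.1(3) gives (6.21).

*Case 2: $a=-\infty$ or $f(a+)g(a)=0$.* We first show that $\hat f_j=o_p(1)$. It suffices to show that, for each $M$, the event $\{n_j>0,\ \sqrt n|\hat Q_j|\le M\}$ has probability tending to zero.

If $g(a)>0$, then $f(a+)=0$, so $\sqrt n(t''-t')\to\infty$. By (a), $n_j/\sqrt n\to\infty$ in probability. The claim then follows from (6.6).

If $g(a)=0$ or $a=-\infty$, fix $u>a$. Lemma 3.2 with $p=\eta=F(u)/4$ shows that only $O_p(1)$ observations of $\hat Q_j$ lie to the right of $u$. A cell with $n_j>0$ contains a response equal to one, so $n_j\ge1/p_{j+1}\ge c\sqrt n$. By (6.6),
$$c\sqrt n\le2n|\hat Q_j|\sup_{[a-\rho,u]}g_\beta+O_p(\log n).$$
The supremum can be made arbitrarily small by the choice of $u$. This proves the claim.

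Next, $n\int_{F\le2p_{j+1}}\kappa\,du=O(1)$ and $\kappa\le Cn^{-1/2}$. By (b), (6.3) and Markov's inequality,
$$\sum_{V_i\in\hat Q_j}\{\kappa(V_i)+n^{-1/2}\nu_i\}=O_p(1).$$
Also $\hat f_jn_j\le C\sqrt n$ by (6.6). With (6.15), it follows that $\mathbb P_n|\hat\omega_j|\nu$, $\mathbb P_n\hat\omega_j^2$ and $\hat I_j$ are all $\hat f_jO_p(1)=o_p(1)$. So $\sqrt n\,\mathbb P_n\hat\omega_j\tilde X=o_p(1)$ by (6.4).

For the other term of (6.5), use (3.3), (6.18) and (6.19), with $\alpha=\tau/\sqrt n$ and $y=\tau^{-2}$ for a small $\tau>0$. Outside an event of probability $4e^{-c/\tau}+o(1)$,
$$\sqrt n\,|\mathbb P_n\hat\omega_jm_\beta(V)|\le C\hat f_j\bigl\{\tau(n_j+n_j')/\sqrt n+\tau^{-2}+O_p(1)\bigr\}\le C\tau+o_p(1).$$
Letting $\tau\downarrow0$ proves (6.21).

**Step 6: conclusion.** For fixed $k\ge2$, Lemma 2.1 gives $I_n^{-1/2}\{I_n-I(p_k)\}\to0$. Choose $k=k_n\to\infty$ so slowly that this remains true, and that (6.21) remains true for the sum over all cells of index less than $k$.

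The covariance matrix of $Z_n(n^{-1/2})-Z_n(p_k)$ is $I_n-I(p_k)$. So $\xi_n=I_n^{-1/2}Z_n(p_k)+o_p(1)$. The last vector is a sum of independent centered terms bounded by $C/(\sqrt n\,p_k)\to0$, and its covariance matrix tends to $\mathrm{Id}$. Lindeberg's theorem gives part 2.

From (6.20) and (6.21),
$$I_n^{-1/2}\sqrt n\,(S-I_nh)=-\xi_n+o_p(1),\qquad I_n^{-1/2}(\hat I-I_n)=o_p(1).$$
The second relation gives part 3. Since $\sqrt n\,h$ is bounded,
$$\sqrt n\,I_n^{1/2}(\hat\beta_n-\beta_0)=\bigl(I_n^{1/2}\hat I^{-1}I_n^{1/2}\bigr)\,I_n^{-1/2}\sqrt n\,(\hat Ih-S)=\xi_n+o_p(1).$$
This is part 1. ∎

### 6.4. Proof of Theorem 4.3

For $K\ge1$, let $m^K(u)$ be the average of $m$ over $[u,u+\sqrt{K/n}]$. Put $h=(nI_n)^{-1/2}t$ and
$$F_{n,t}(u)=F\bigl(u+h'm^K(u)\bigr).$$
We shall let $K=K_n\to\infty$ slowly. The derivative of $h'm^K$ is of bounded variation and is uniformly $O(K^{-1/2})$. So for large $n$, $F_{n,t}$ is a distribution function with the stated properties. The success probabilities under $P_{n,0}$ and $P_{n,t}$ are
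$$q=F(U),\qquad q_t=F\bigl(U-h'\{X-m^K(U-h'X)\}\bigr).$$

*The extreme observations.* The squared Hellinger distance $\mathcal H^2$ between the two Bernoulli laws is at most $\min\{2|q_t-q|,\ (q_t-q)^2/\sigma^2(U)\}$. We claim that, for fixed $K$ and uniformly in $|t|\le K$,
$$n\,\mathbb E\,\mathcal H^21\{q<K/\sqrt n\}\to0.\tag{6.22}$$
This is trivial if $a=-\infty$. Otherwise, by Lemma 2.1, we may pass to a subsequence with $\sqrt n\,h\to z\in\ker\Lambda$. Define $\kappa$ as in Section 6.3, with $\rho\asymp n^{-1/2}$ so large that $|q_t-q|\le\kappa(U)$. For fixed $y>0$,
$$n\int_{F<y/\sqrt n}\kappa\,du\le C\{y+f(a+)+o(1)\}.\tag{6.23}$$
There are three cases.

- If $g(a)=0$, then (6.23) with $y=K$ gives (6.22).
- If $f(a+)=0$, the region $q<y/\sqrt n$ contributes at most $Cy+o(1)$. On the rest of the region in (6.22) we have $\kappa(U)=o(n^{-1/2})$, so $\mathcal H^2=o(\kappa(U))$. This part contributes $o(1)$ by (6.23). Now let $y\downarrow0$.
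- If $f(a+)g(a)>0$, only the region $|U-a|\le C/\sqrt n$ contributes. The upper limit in (6.22) is then at most $C\int|z'\{x-m(a)\}|\gamma(a,x)\,d\mu(x)=0$.

The upper end is treated in the same way. Choose $K_n\to\infty$ so slowly that both conclusions remain true and that $I_n^{-1/2}\{I_n-I(\epsilon)\}\to0$ for $\epsilon=K_n/\sqrt n$.

Changing $q$ to $q_t$ only where $q\notin[\epsilon,1-\epsilon]$ changes the law of the sample by $o(1)$ in Hellinger distance. So these observations contribute $o_p(1)$ to the log likelihood ratio.

*The other observations.* Each contributes $\log(1+\zeta)$, where
$$\zeta=\frac{(q_t-q)(\Delta-q)}{q(1-q)}1\{\epsilon\le q\le1-\epsilon\},\qquad|\zeta|\le C/K_n .$$
With $r=C\sqrt{K_n/n}$,
$$\bigl|q_t-q+h'\{X-m(U)\}f(U)\bigr|\le C|h|\{\mathrm{osc}_rf(U)+\mathrm{osc}_rm(U)\}.$$
By (2.1), $n\,\mathbb E(\zeta-h'\tilde\ell_\epsilon)^2\le Cr/\epsilon\to0$. Both $\zeta$ and $\tilde\ell_\epsilon$ are centered. Hence $\sum_i\zeta_i=t'\xi_n+o_p(1)$ and $\sum_i\zeta_i^2\to_p|t|^2$. Expanding the logarithm proves (4.1).

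The lower bound is now the Hájek–Le Cam local asymptotic minimax theorem [14, Theorem 3.11.5], applied to the family (4.1). By Theorem 4.2 and Le Cam's third lemma, $\sqrt n\,I_n^{1/2}(\hat\beta_n-\beta_{n,t})\to_dN(0,\mathrm{Id})$ under each $P_{n,t}$. This gives equality for $\hat\beta_n$. ∎

### 6.5. Proof of Theorem 4.4

Let $\varphi\neq0$ be infinitely differentiable, with compact support in $(0,1)$ and $|\varphi'|\le1/2$. For $k\ge3$, let $L_k=(1/(k+1),1/k]$ and let $l_k$ be its length. For a sequence $\theta$ of signs, define $F_\theta(u)=u+e_\theta(u)$ on $[0,1]$, where
$$e_\theta(u)=\sum_{k\ge3}\theta_k\,l_k\,\varphi\Bigl(\frac{u-1/(k+1)}{l_k}\Bigr).$$
Then $|e_\theta|\le Cu^2$, $|e_\theta'|\le1/2$ and $|e_\theta''|\le Cu^{-2}$.

*Part 1.* Let $h=t/\sqrt{n\log n}$ with $t\neq0$. The observations with $T<n^{-1/2}$ contribute $o_p(1)$ to the log likelihood ratio, since their effect on the law of the sample is $O(\sqrt n|h|)$ in total variation. For $u\ge n^{-1/2}$ and $x=\pm1$, write
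$$F_\theta(u-hx)-F_\theta(u)=-hx\bigl[1+e_\theta'(u)1\{u>n^{-1/4}\}\bigr]+r(u,x).$$
We have $|r|\le Ch^2/u^2$ for $u>n^{-1/4}$, and $|r|\le C\min(|h|,u^2)$ otherwise. Hence $n\int r^2\,du/u=O(\log\log n/\log n)$.

The individual likelihood ratios in this region are uniformly $1+O(\sqrt n|h|)$. As in Section 6.4, the log likelihood ratio is therefore $tW_n(\theta)-t^2v/2+o_p(1)$, where
$$W_n(\theta)=-\frac1{\sqrt{n\log n}}\sum_iX_i\,\omega_\theta(T_i,\Delta_i)\to_dN(0,v),$$
$$\omega_\theta(u,\delta)=1\{u\ge n^{-1/2}\}\bigl[1+e_\theta'(u)1\{u>n^{-1/4}\}\bigr]\frac{\delta-F_\theta(u)}{F_\theta(u)\{1-F_\theta(u)\}}.$$
On $L_k$ we have $1/\{F_\theta(1-F_\theta)\}=k+O(1)$, and $e_\theta'$ integrates to zero. So $v=\frac12+\frac14\int\varphi'^2$ for every $\theta$.

*Part 2.* Suppose that such an estimator exists. Fix $\theta$, and let $(R,W)$ be a weak limit point of $(\sqrt{n\log n}\,\beta_n^*,W_n(\theta))$ under $t=0$. Le Cam's third lemma gives $\mathbb ERe^{tW-t^2v/2}=t$ for all $t$. So $\mathbb ERW=1=(\mathbb ER^2\,\mathbb EW^2)^{1/2}$, which forces $W=vR$. Thus, for every $\theta$,
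$$W_n(\theta)-v\sqrt{n\log n}\,\beta_n^*\to0\quad\text{in probability under }(0,F_\theta).$$

Now let the $\theta_k$ be independent fair signs, and draw the sample under $(0,F_\theta)$. Draw $\theta^*$ from the posterior distribution, conditionally independently of $\theta$. The sample has the same joint law with $\theta^*$ as with $\theta$. By dominated convergence, $W_n(\theta)-W_n(\theta^*)=o_p(1)$.

Since $\beta_0=0$, the signs $X_i$ are independent of $\theta$, $\theta^*$ and all $(T_i,\Delta_i)$. By the Paley–Zygmund inequality, a weighted sum of fair signs is at least half its standard deviation in absolute value with probability at least $3/16$. Therefore
$$\frac1{n\log n}\sum_i\{\omega_\theta(T_i,\Delta_i)-\omega_{\theta^*}(T_i,\Delta_i)\}^2=o_p(1).\tag{6.24}$$

Consider $n^{0.21}\le k\le n^{0.24}$. Changing the sign of $\theta_k$ changes the law of the sample by at most $Cnkl_k^3\le Cn/k^5\to0$ in squared Hellinger distance. So $P(\theta_k\ne\theta_k^*)\ge1/2-o(1)$, uniformly in these $k$.

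Let $L_k'$ be the part of $L_k$ where $|e_\theta'|\ge\frac12\max|\varphi'|$. It does not depend on $\theta$. By Chebyshev's inequality, with probability tending to one uniformly in $k$, at least $cn/k^3$ observations have $T_i\in L_k'$ and $\Delta_i=1$. If $\theta_k\neq\theta_k^*$, each of them contributes at least $ck^2$ to the sum in (6.24).

So there are events $G_k$ of probability at least $1/3$ such that the left side of (6.24) is at least
$$\frac c{\log n}\sum_{n^{0.21}\le k\le n^{0.24}}\frac{1_{G_k}}{k}.$$
These random variables are bounded and their means stay away from zero. This contradicts (6.24). ∎
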